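\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Cay}{\mathop{\mathrm{Cay}}}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\def\Zent#1{{\bf Z}({{#1}})}
\def\cent#1#2{{\bf C}_{{#1}}({{#2}})}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Oriented regular representations of arbitrary groups]{Oriented regular representations: classification for all groups and sharp asymptotic enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morris and Spiga proved that, apart from the generalised dihedral groups and eleven small groups, every finite group admits an oriented regular representation (ORR). We strengthen this in two ways. First, we remove the finiteness hypothesis: a group of infinite cardinality $\kappa$ that is not generalised dihedral has $2^\kappa$ pairwise non-isomorphic ORRs. Second, we show that if a group of sufficiently large finite order $n$ is not generalised dihedral, then the proportion of its oriented Cayley digraphs that are not ORRs is at most $(3n/8)\,3^{-n/32}$. This bound is asymptotically attained by an infinite family of groups. Neither the construction nor the enumeration uses the Classification of Finite Simple Groups.
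\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Groups and digraphs in this paper may be infinite, and we assume the axiom of choice. For a subset $S$ of a group $G$, the \term{Cayley digraph} $\Cay(G,S)$ has the elements of $G$ as its vertices and the pairs $(x,sx)$, with $x\in G$ and $s\in S$, as its arcs. We identify $G$ with its right regular representation, so that $G\le\Aut(\Cay(G,S))$. When equality holds, $\Cay(G,S)$ is called a \term{digraphical regular representation} (DRR) of $G$. Babai proved that all infinite groups~\cite{babai78} and all but five finite groups~\cite{babai80} have a DRR. In~\cite[Problem~2.7]{babai80} he asked what happens when digons are forbidden.

\begin{definition}
A subset $S$ of $G$, and likewise the digraph $\Cay(G,S)$, is \term{oriented} if $S\cap S^{-1}=\emptyset$. An \term{oriented regular representation} (ORR) of $G$ is an oriented DRR of $G$.
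\end{definition}

There is one general obstruction. A group is \term{generalised dihedral} if it has an abelian subgroup $A$ of index $2$ and an involution outside $A$ that inverts every element of $A$ by conjugation. Every oriented subset of such a group lies in $A$, so no oriented Cayley digraph on it is connected.

Building on~\cite{MS17,spiga}, Morris and Spiga~\cite{MS18} showed that only eleven other finite groups fail to have an ORR. Leemann and de la Salle~\cite{LdS1,LdS2} extended the classification to finitely generated groups. Recently Sutherland~\cite{suth} solved the corresponding problem for undirected graphs in every infinite cardinality. He also obtained ORRs for some further groups, among them the uncountable abelian groups $A$ with $|A|$ distinct squares, but left the general oriented case open~\cite[Proposition~6.5 and Remark~6.6]{suth}. Our first result completes the classification.

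\begin{theorem}\label{thm:all}
A group $G$, finite or infinite, admits an $\mathrm{ORR}$ if and only if neither of the following holds:
\begin{description}
\item[(i)] $G$ is generalised dihedral and $|G|>2$;
\item[(ii)] $G$ is isomorphic to one of the eleven finite groups listed in Theorem~$\ref{thm:MS}$.
\end{description}
Moreover, if $G$ is infinite and not generalised dihedral, then $G$ admits $2^{|G|}$ pairwise non-isomorphic $\mathrm{ORR}$s.
\end{theorem}

For finite groups one can ask for much more than existence. Babai and Godsil~\cite{BG} conjectured that regular representations are typical among Cayley digraphs and, outside the obvious exceptional families, among Cayley graphs. This was proved for digraphs by Morris and Spiga~\cite{MS21} and for graphs by Xia and Zheng~\cite{XZ}. The same question for ORRs is raised in the introduction of~\cite{MS18}. It does not follow from the result of~\cite{MS21}, because the oriented subsets form an exponentially small part of all subsets. We answer it with a best possible bound.

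For a finite group $G$, let $p(G)$ be the proportion of the oriented subsets $S$ of $G$ for which $\Cay(G,S)$ is not an ORR. We write $D_4\circ D_4$ for the extraspecial group of order $32$ and plus type.

\begin{theorem}\label{thm:most}
There is an absolute constant $n_0$ such that every finite group $G$ of order $n\ge n_0$ that is not generalised dihedral satisfies
\[
p(G)\le \frac{3n}{8}\cdot 3^{-n/32}.
\]
For $G=(D_4\circ D_4)\times C_2^r$, the ratio of the two sides tends to $1$ as $r\to\infty$.
\end{theorem}

Proposition~\ref{prop:formula} gives a more precise estimate, and Corollary~\ref{cor:unlabelled} counts digraphs up to isomorphism.

We use the theorem of Morris and Spiga only for the finite case of Theorem~\ref{thm:all}. Everything else is proved from first principles. In particular, Theorem~\ref{thm:most} shows, without the Classification of Finite Simple Groups and without a computer, that there are only finitely many exceptions besides the generalised dihedral groups. We do not estimate $n_0$, so we do not obtain a new proof of the exact list. The method also gives a Classification-free proof of the Babai--Godsil conjecture for digraphs (Corollary~\ref{cor:DRR}).

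\section{Earlier work and preliminaries}\label{s:prelim}

We begin with the precise statement of the finite classification.

\begin{theorem}[Morris and Spiga {\cite[Theorem~1.2]{MS18}}]\label{thm:MS}
The finite groups with no $\mathrm{ORR}$ are the generalised dihedral groups of order greater than $2$ and the following eleven groups:
\begin{align*}
&Q_8,\quad C_3^2,\quad C_3\times C_2^3,\quad C_4\times C_2^i\ \ (1\le i\le 4),\quad D_4\circ D_4,\\
&\langle a,b\mid a^4=b^4=(ab)^2=(ab^{-1})^2=1\rangle,\\
&\langle a,b,c\mid a^4=b^4=c^4=(ba)^2=(ba^{-1})^2=(bc)^2=(bc^{-1})^2=1,\\
&\qquad\qquad a^2=b^2=c^2,\ a^c=a^{-1}\rangle,\\
&\langle a,b,c\mid a^4=b^4=c^4=(ab)^2=(ab^{-1})^2=(ac)^2=(ac^{-1})^2=1,\\
&\qquad\qquad (bc)^2=(bc^{-1})^2=a^2b^2c^2=1\rangle.
\end{align*}
\end{theorem}

The route to the infinite case proposed in~\cite[Remark~6.6]{suth} is to orient an undirected Cayley graph that has no involutions in its connection set and only the automorphisms common to all undirected Cayley graphs on $G$. Such a graph need not exist. For example, let $G=\langle a\rangle\times E$, where $a$ has order $4$ and $E$ is an infinite elementary abelian $2$-group. An inverse-closed set $S$ of elements of order $4$ satisfies $Sa^2=S$, so each transposition $(x,xa^2)$ is an automorphism of $\Cay(G,S)$. We therefore work with oriented sets from the start.

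Throughout the paper we write
\[
J:=\{x\in G\mid x^2\ne1\}.
\]
Every oriented set lies in $J$. When $G$ is finite there are $3^{|J|/2}$ oriented sets, since there are three choices on each pair $\{x,x^{-1}\}\subseteq J$. We often use the fact that, if $t^2=1$, then $ht\notin J$ if and only if $h^t=h^{-1}$. The next lemma is well known.

\begin{lemma}\label{l:gen}
The set $J$ generates $G$ if and only if $G$ is not generalised dihedral.
\end{lemma}

\begin{proof}
If $G$ is generalised dihedral over $A$, then $J\subseteq A$. Conversely, suppose that $H:=\langle J\rangle\ne G$. Every element outside $H$ is an involution. Hence every such element inverts $H$, and $H$ is abelian. If $|G:H|=2$, we are done. Otherwise there exist $t,t'$ with $t,t',tt'\notin H$, and then $h^{-1}=h^{tt'}=h$ for all $h\in H$. Thus $G$ is a non-trivial elementary abelian $2$-group, and is generalised dihedral over any subgroup of index $2$.
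\end{proof}

We also need a form of an observation of Nowitz and Watkins~\cite{NW}. For $X\le\Sym(G)$, we denote by $X_1$ the stabiliser of the point $1$.

\begin{lemma}\label{l:NW}
Let $G\le X\le\Sym(G)$ and let $H$ be the set of points fixed by $X_1$. Then $h\in H$ if and only if
\[
(hx)^\varphi=hx^\varphi\qquad\text{for all }x\in G\text{ and }\varphi\in X.
\]
In particular, $H$ is a subgroup of $G$, and $H=G$ if and only if $X=G$.
\end{lemma}

\begin{proof}
If $h\in H$, then $h$ is fixed by the permutation $y\mapsto (yx)^\varphi(x^\varphi)^{-1}$, which lies in $X_1$. This is the displayed identity. For the converse take $x=1$ and $\varphi\in X_1$. The elements $h$ satisfying the identity form a subgroup, and $X=G$ exactly when $X_1=1$.
\end{proof}

Finally, we record an argument of Liebeck and MacHale~\cite{LM}.

\begin{lemma}\label{l:LM}
Let $\sigma$ be an automorphism of a finite group $H$, and let $M:=\{h\in H\mid h^\sigma=h^{-1}\}$. Let $A$ be maximal among the subgroups contained in $M$, and let $m:=|H:A|$.
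\begin{itemize}
\item[(a)] For $x\in M\setminus A$ we have $M\cap Ax=\cent Ax\,x$ and $\cent Ax\ne A$. Consequently $|M|/|H|\le (m+1)/(2m)$.
\item[(b)] If $2/3<|M|/|H|<1$, then $|M|/|H|=3/4$ and $|H:\Zent H|=4$. Moreover $H\setminus M$ is a coset of $\Zent H$, and $hh^\sigma$ takes the same value for all $h\in H\setminus M$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $A$ is abelian because $\sigma$ inverts it. For $a\in A$ we have $(ax)^\sigma=a^{-1}x^{-1}$, so $ax\in M$ if and only if $a$ commutes with $x$. If $x$ centralised $A$, then $\langle A,x\rangle$ would be contained in $M$, contrary to maximality. Thus $M$ contains at most half of each right coset of $A$ other than $A$, and (a) follows.

Under the hypothesis of (b), part (a) gives $m=2$. For $x\in M\setminus A$ we then have
\begin{equation}\label{eq:m2}
\frac{|M|}{|H|}=\frac12+\frac1{2|A:\cent Ax|},
\end{equation}
so $|A:\cent Ax|=2$ and $|M|/|H|=3/4$. The subgroup $\cent Ax$ is central of index $4$ in the non-abelian group $H=\langle A,x\rangle$, so it equals $\Zent H$. Fix $a\in A\setminus\Zent H$. The elements of $H\setminus M$ are the elements $h=cax$ with $c\in\Zent H$, and for these $hh^\sigma=axa^{-1}x^{-1}$.
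\end{proof}

\section{Constructing ORRs in infinite groups}\label{s:infinite}

In this section $G$ is a group of infinite cardinality $\kappa$ that is not generalised dihedral.

We build the connection set from finite blocks, each placed so as not to interfere with the earlier ones. Blocks of this kind are used in~\cite{LdS1,LdS2,suth} to control the number of common neighbours of two vertices. We control instead which sets of nine vertices have $\kappa$ common inneighbours. The only real algebraic constraint is then that the blocks be oriented, and the next lemma takes care of this for all groups at once.

\begin{lemma}\label{l:U}
There is a subset $U$ of $G$ of cardinality $\kappa$ such that, for every finite $F\subseteq U$, the set $Fx$ is oriented for $\kappa$ elements $x\in G$.
\end{lemma}

\begin{proof}
We first find a finite set $W$ with $Wg\cap J\ne\emptyset$ for every $g\in G$. If $G$ is abelian, take $W:=\{1,a\}$ with $a\in J$. Otherwise take $W:=\{1,a,b,ab\}$ with $ab\ne ba$. Indeed, if $Wg\cap J=\emptyset$, then $g$ inverts $a$, $b$ and $ab$, which forces $ab=ba$.

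Let $\mathcal U$ be an ultrafilter on $G$ containing the complement of every set of cardinality less than $\kappa$. Every member of $\mathcal U$ has cardinality $\kappa$. Set
\[
Y:=\bigl\{y\in G\bigm| \{x\in G\mid yx\in J\}\in\mathcal U\bigr\}.
\]
For each $g\in G$, the finitely many sets $\{x\mid wgx\in J\}$ with $w\in W$ cover $G$, so one of them is in $\mathcal U$. Hence $G=W^{-1}Y$ and $|Y|=\kappa$.

Call $y,y'\in Y$ \term{partners} if $\{x\mid y'x=(yx)^{-1}\}\in\mathcal U$. This relation is symmetric, and by the definition of $Y$ no element is its own partner. Each element has at most one partner, because any two members of $\mathcal U$ intersect. Obtain $U$ from $Y$ by deleting one element from each pair of partners. Then $|U|=\kappa$. If $F\subseteq U$ is finite, then the set of $x$ with $y'x\ne(yx)^{-1}$ for all $y,y'\in F$ is a finite intersection of members of $\mathcal U$, and so has cardinality $\kappa$.
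\end{proof}

\begin{lemma}\label{l:coset}
If $K$ is a subgroup of $G$ of cardinality $\kappa$ and $s\in J$, then $|Ks\cap J|=\kappa$.
\end{lemma}

\begin{proof}
Suppose not. Then $Ks=Kt$ for some $t$ with $t^2=1$, and
\[
L:=\{k\in K\mid kt\in J\}=\{k\in K\mid k^t\ne k^{-1}\}
\]
has cardinality less than $\kappa$. Let $a\in K$. For every $b\in K\setminus(L\cup a^{-1}L)$ we have $a^t=(ab)^t(b^t)^{-1}=b^{-1}a^{-1}b$. All these $b$ therefore lie in one coset of $\cent Ka$, and the complement of this coset in $K$ has cardinality less than $\kappa$. This is possible only if $\cent Ka=K$, and then $a^t=a^{-1}$. Thus $L=\emptyset$, contradicting $s\in J$.
\end{proof}

The following greedy choice is familiar from the theory of Sidon sets in groups; see~\cite{BS}.

\begin{lemma}\label{l:sidon}
\begin{itemize}
\item[(a)] Let $T\subseteq G$, $b\in G\setminus TT^{-1}T$ and $g\in G$. If $T\cap Tg\ne\emptyset$, then neither $bg$ nor $bg^{-1}$ lies in $T$.
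\item[(b)] Every infinite subset of $G$ contains a set $C$ of size $7$ with $|Cg\cap Cg'|\le2$ whenever $g\ne g'$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), both $g$ and $g^{-1}$ lie in $T^{-1}T$, so $Tg\cup Tg^{-1}\subseteq TT^{-1}T$.

For (b), choose $c_1,\ldots,c_7$ in turn, with $c_i\notin T_iT_i^{-1}T_i$ for $T_i:=\{c_1,\ldots,c_{i-1}\}$. Let $C$ be the set of these elements, and let $g\ne1$. It suffices to show that at most two pairs $(c,cg)$ lie in $C\times C$. Let $c_i$ be the element of largest index that occurs in such a pair. It occurs in at most two of them, each time with an element of $T_i$. A third pair would lie in $T_i\times T_i$, contradicting (a).
\end{proof}

We also need the well-known abundance of asymmetric graphs, for which we give a direct construction.

\begin{lemma}\label{l:asym}
There are $2^\kappa$ pairwise non-isomorphic graphs on $\kappa$ vertices, each having trivial automorphism group, no isolated vertex, and two disjoint edges.
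\end{lemma}

\begin{proof}
Let $I$ be a set of non-zero ordinals less than $\kappa$. Define $\Lambda_I$ to have vertices $u_\alpha,v_\alpha$ for $\alpha<\kappa$ and $w_\alpha$ for $\alpha\in I$. Join $u_\alpha$ to $v_\beta$ whenever $\alpha\le\beta$, and join $w_\alpha$ to $u_\alpha$ and $v_\alpha$.

The $w_\alpha$ are precisely the vertices of valency $2$ that lie on a triangle. Deleting them leaves a connected bipartite graph in which $v_0$ is the only vertex of valency $1$, and in which the neighbourhood of $v_\alpha$ increases strictly with $\alpha$. A well-ordered set has no non-identity automorphism, so an isomorphism $\Lambda_I\to\Lambda_{I'}$ maps each $v_\alpha$ to $v_\alpha$, and hence each $u_\alpha$ to $u_\alpha$. It follows that $I=I'$ and that the isomorphism is the identity.
\end{proof}

We can now give the construction. Its last step, where a finite part of a coset is used to fix a further generator, plays the same role as the ``packets'' of~\cite{suth}.

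\begin{prop}\label{prop:infinite}
The group $G$ admits $2^\kappa$ pairwise non-isomorphic $\mathrm{ORR}$s.
\end{prop}

\begin{proof}
Take $U$ as in Lemma~\ref{l:U} and $C\subseteq U$ as in Lemma~\ref{l:sidon}(b). Let $\Lambda$ be a copy, on the vertex set $V:=U\setminus C$, of one of the graphs in Lemma~\ref{l:asym}. We regard its edges as $2$-element subsets of $V$. Let $K:=\langle VV^{-1}\rangle$, a subgroup of cardinality $\kappa$.

Write $G=\{g_\alpha\mid\alpha<\kappa\}$. To each ordinal $\alpha<\kappa$ assign either an edge of $\Lambda$ or an element of $J$, so that every edge is assigned $\kappa$ times and every element of $J$ at least once. We define finite sets $B_\alpha$ by transfinite recursion. Given $B_\beta$ for all $\beta<\alpha$, put
\[
S_\alpha:=\bigcup_{\beta<\alpha}B_\beta,\qquad
R_\alpha:=\{1\}\cup\bigcup_{\beta<\alpha}\bigl(\{g_\beta\}\cup B_\beta B_\beta^{-1}\bigr).
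\]
Both sets have cardinality less than $\kappa$.
\begin{itemize}
\item If $\alpha$ is assigned the edge $e$, choose $x$ so that $B_\alpha:=(C\cup e)x$ is oriented and disjoint from $S_\alpha^{-1}\cup R_\alpha S_\alpha$. We call $B_\alpha$ an \term{edge block}.
\item If $\alpha$ is assigned $s\in J$, choose $b_1,\ldots,b_{10}\in Ks\cap J$ in turn so that
\begin{equation}\label{eq:greedy}
b_i\notin T_i^{-1}\cup R_\alpha T_i\cup T_iT_i^{-1}T_i,\quad\text{where }T_i:=S_\alpha\cup\{b_1,\ldots,b_{i-1}\}.
\end{equation}
We call $B_\alpha:=\{b_1,\ldots,b_{10}\}$ a \term{coset block} for $s$.
\end{itemize}
By Lemmas~\ref{l:U} and~\ref{l:coset}, each choice is made among $\kappa$ candidates, of which fewer than $\kappa$ are excluded. The blocks are pairwise disjoint because $1\in R_\alpha$, and their union $S$ is oriented. Let $\Gamma:=\Cay(G,S)$.

\smallskip
\noindent\textsc{Claim 1:} Let $D\subseteq S$ be finite with $|D|\ge2$, and suppose that $DD^{-1}\subseteq R_\gamma$ for some $\gamma<\kappa$. Then $D\subseteq S_\gamma$ or $D$ is contained in an edge block.

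\smallskip
\noindent\textit{Proof of claim:} Let $\alpha$ be the largest ordinal with $D\cap B_\alpha\ne\emptyset$. We may assume that $\alpha\ge\gamma$, so that $DD^{-1}\subseteq R_\alpha$. If $D$ met $S_\alpha$, we would have $D\subseteq R_\alpha S_\alpha$, whereas $B_\alpha$ is disjoint from this set. Hence $D\subseteq B_\alpha$. If $B_\alpha$ were a coset block, then $D$ would contain $b_j$ and $b_i$ for some $j<i$. This gives $b_i\in R_\alpha b_j$, contrary to~\eqref{eq:greedy}.~$_\blacksquare$

\smallskip
Call a set of nine vertices \term{heavy} if its members have $\kappa$ common inneighbours in $\Gamma$. A vertex $y$ is a common inneighbour of $D$ if and only if $Dy^{-1}\subseteq S$. So a $9$-element set $D$ is heavy if and only if $Dx\subseteq S$ for $\kappa$ elements $x$.

\smallskip
\noindent\textsc{Claim 2:} The heavy sets are the sets $(C\cup e)g$, where $e$ is an edge of $\Lambda$ and $g\in G$.

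\smallskip
\noindent\textit{Proof of claim:} These sets are heavy because $e$ gives rise to $\kappa$ distinct edge blocks. Conversely, let $D$ be heavy, and choose $\gamma<\kappa$ with $DD^{-1}\subseteq R_\gamma$. At most $|S_\gamma|<\kappa$ elements $x$ satisfy $Dx\subseteq S_\gamma$. Thus some $Dx$ is contained in $S$ but not in $S_\gamma$. Since $(Dx)(Dx)^{-1}=DD^{-1}$, Claim~1 shows that $Dx$ is an edge block.~$_\blacksquare$

\smallskip
For a set $D$ of seven vertices, the \term{link} of $D$ is the graph, without isolated vertices, whose edges are the pairs $f$ such that $D\cup f$ is heavy.

\smallskip
\noindent\textsc{Claim 3:} The link of $Cg$ is the right translate $\Lambda g$ of $\Lambda$. If $D$ is not a right translate of $C$, then its link does not have two disjoint edges.

\smallskip
\noindent\textit{Proof of claim:} If $D\subseteq(C\cup e)g$, then $|D\cap Cg|\ge5$. At most one $g$ satisfies this inequality, since two such elements $g,g'$ give $|Cg\cap Cg'|\ge3$. So, by Claim~2, all heavy sets containing $D$ have the form $(C\cup e)g$ with the same $g$. If $D=Cg$, the link is therefore $\Lambda g$. Otherwise every edge of the link contains the non-empty set $Cg\setminus D$.~$_\blacksquare$

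\smallskip
Let $\varphi\in\Aut(\Gamma)$ and $g\in G$. As $\varphi$ preserves heavy sets, Claim~3 shows that $(Cg)^\varphi=Cg'$ for some $g'\in G$, and that $v\mapsto(vg)^\varphi(g')^{-1}$ is an automorphism of $\Lambda$. Hence $(vg)^\varphi=vg'$ for all $v\in V$. For $v,w\in V$ and $x\in G$, taking $g:=w^{-1}x$ gives $(vw^{-1}x)^\varphi=vg'=vw^{-1}x^\varphi$. Therefore
\begin{equation}\label{eq:K}
(kx)^\varphi=kx^\varphi\qquad\text{for all }k\in K\text{ and }x\in G.
\end{equation}

Now suppose that $1^\varphi=1$, so that $S^\varphi=S$. Let $s\in J$, let $B_\alpha=\{b_1,\ldots,b_{10}\}$ be a coset block for $s$, and put $h:=s^{-1}s^\varphi$. Since $B_\alpha\subseteq Ks$, Eq.~\eqref{eq:K} gives $B_\alpha h=B_\alpha^\varphi\subseteq S$. We have $B_\alpha B_\alpha^{-1}\subseteq R_{\alpha+1}$, and $B_\alpha h$ is too large to lie in an edge block. By Claim~1,
\[
B_\alpha h\subseteq S_{\alpha+1}=T_{10}\cup\{b_{10}\}.
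\]
At least one of $b_1h$ and $b_2h$ lies in $T_{10}$, so $T_{10}\cap T_{10}h\ne\emptyset$. Lemma~\ref{l:sidon}(a) and~\eqref{eq:greedy} give $b_{10}h\notin T_{10}$. Thus $b_{10}h=b_{10}$, that is, $s^\varphi=s$.

We have shown that $\Aut(\Gamma)_1$ fixes $J$ pointwise. By Lemmas~\ref{l:gen} and~\ref{l:NW}, $\Gamma$ is an ORR. By Claim~3, the isomorphism class of $\Gamma$ determines that of $\Lambda$, and there are $2^\kappa$ choices for the latter.
\end{proof}

\section{Critical subgroups of finite groups}\label{s:critical}

In this section $G$ is a finite group of order $n>1$ that is not generalised dihedral. A random oriented set has more difficulty in breaking a symmetry that fixes a subgroup $H$ when $J\setminus H$ is small. We determine how small this set can be.

\begin{definition}
A subgroup $H$ of $G$ is \term{critical} if $|G:H|=2$ and $|J\setminus H|=n/8$. A \term{critical pair} $(H,z)$ consists of a critical subgroup $H$ and an involution $z\in H\cap\Zent G$ that is not the square of an element of $G\setminus H$. We denote the number of critical pairs by $\nu(G)$.
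\end{definition}

Part (b) of the next lemma can also be read off from Wall's classification~\cite{wall} of the groups consisting mostly of involutions.

\begin{lemma}\label{l:outside}
\begin{itemize}
\item[(a)] If $H$ is critical, then $|H:\Zent H|=4$ and all elements of $J\setminus H$ have the same square.
\item[(b)] $|J|\ge 3n/8$.
\item[(c)] If $H$ is a proper subgroup that is not critical, then $|J\setminus H|\ge n/6$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be a subgroup and let $t\notin H$ be an involution. The involutions in $Ht$ correspond to the elements of $H$ inverted by $t$. These all lie in $H\cap H^t$, so they make up at most half of $H$ unless $t$ normalises $H$. By Lemma~\ref{l:LM}(b), the proportion of involutions in a right coset of $H$ other than $H$ is therefore $1$, or $3/4$, or at most $2/3$. It is $1$ only when the coset contains an involution inverting $H$, in which case $H$ is abelian.

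When $|G:H|=2$ the proportion is not $1$, because $G$ is not generalised dihedral. This proves (c) for subgroups of index $2$. Part (a) follows from Lemma~\ref{l:LM}(b), since $(ht)^2=hh^t$.

For (b), suppose that $|J|<3n/8$. Apply Lemma~\ref{l:LM} to the identity automorphism of $G$, so that $M=G\setminus J$ and $A$ is an elementary abelian $2$-group. As $|M|>5n/8$ and $J\ne\emptyset$, we have $m\in\{2,3\}$. If $m=2$, then the index in Eq.~\eqref{eq:m2} is a power of $2$ less than $4$, so $|M|=3n/4$. Then $G$ is non-abelian and $J$ is a coset of $\Zent G$. Hence $\langle J\rangle$ is abelian, contradicting Lemma~\ref{l:gen}. If $m=3$, the action on the cosets of $A$ maps $G$ onto $C_3$ or $\Sym(3)$, and the preimages of elements of order $3$ lie in $J$. In the first case $|J|\ge2n/3$. In the second, the preimage $H$ of $C_3$ has index $2$, so $|J|=|J\cap H|+|J\setminus H|\ge n/3+n/8$. Both are contradictions.

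It remains to prove (c) when $|G:H|\ge3$. If no right coset of $H$ consists entirely of involutions, then $|J\setminus H|\ge(n-|H|)/4\ge n/6$. Otherwise $H$ is abelian and is inverted by an involution $t\notin H$. Then $N:=H\langle t\rangle$ has order $2|H|$, so $|G:H|$ is even. If $|G:H|\ge6$, then $|J\setminus H|\ge3n/8-n/6>n/6$.

Suppose that $|G:H|=4$, so $|G:N|=2$. If $N$ is not critical, then $|J\setminus H|\ge|J\setminus N|\ge n/6$. If $N$ is critical, then $\Zent N$ has order $n/8$, and lies in $H$ because $N$ is non-abelian. As $t$ both centralises and inverts $\Zent N$, this subgroup is disjoint from $J$. Hence $|J\cap H|\le n/8$, and (b) gives $|J\setminus H|\ge n/4$.
\end{proof}

\begin{lemma}\label{l:nu}
We have $\nu(G)\le 3n/8-1$. The group $(D_4\circ D_4)\times C_2^r$, of order $n=2^{r+5}$, is not generalised dihedral and has exactly $3n/8-12$ critical pairs.
\end{lemma}

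\begin{proof}
Let $H_1,\ldots,H_k$ be the critical subgroups. Since $n\ge3$, we may assume that $k\ge1$. Put $Z:=\{z\in\Zent G\mid z^2=1\}$ and $q:=|G:Z|$. As $\nu(G)\le k(|Z|-1)$, it suffices to show that $k\le3q/8$.

The set $J$ is a union of cosets of $Z$. If $Z\not\le H_i$, then $|J|=2|J\setminus H_i|=n/4$, contradicting Lemma~\ref{l:outside}(b). Thus $Z\le\Zent{H_i}$ for each $i$, and Lemma~\ref{l:outside}(a) shows that $8$ divides $q$.

Consider the real functions on $G/Z$, with $\langle f,f'\rangle:=q^{-1}\sum_xf(x)f'(x)$. Let $\chi_0:=1$, and let $\chi_i$ be the character with values $\pm1$ and kernel $H_i/Z$. Then $\chi_0,\ldots,\chi_k$ are orthonormal. For real $\lambda$, let $f$ take the value $1$ on the cosets contained in $J$, the value $\lambda q$ on the coset $Z$, and $0$ elsewhere. With $j:=|J|/n\ge3/8$, we have
\[
\langle f,f\rangle=j+\lambda^2q,\qquad \langle f,\chi_0\rangle=j+\lambda,\qquad \langle f,\chi_i\rangle=j-\tfrac14+\lambda\quad(i\ge1).
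\]
Bessel's inequality yields
\[
k\left(j-\tfrac14+\lambda\right)^2\le j-(j+\lambda)^2+\lambda^2q\le \tfrac14-\lambda+\lambda^2q.
\]
If $q\ge16$, take $\lambda=1/8$. Then $k/16\le1/8+q/64$, so $k\le2+q/4\le3q/8$. If $q=8$, take $\lambda=1/4$. Then $9k/64\le1/2$, so $k\le3=3q/8$.

Now let $G=(D_4\circ D_4)\times C_2^r$. Here $Z=\Zent G$, there is a unique non-identity square $c$, and squaring induces the quadratic form $x_1x_2+x_3x_4$ on $G/Z\cong\mathbb F_2^4$. So $J$ is the preimage of
\[
\{1100,\ 1011,\ 0111\}\cup\{0011,\ 1110,\ 1101\}.
\]
These are the non-zero vectors of two complementary planes. In particular $J$ generates $G$, so $G$ is not generalised dihedral. The critical subgroups correspond to the linear functionals taking the value $1$ on exactly two of the six vectors. These are the six functionals that vanish on exactly one of the planes. Each critical subgroup forms a critical pair with each of the $n/16-2$ elements of $Z\setminus\{1,c\}$.
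\end{proof}

If $|G:H|=2$ and $z\in H\cap\Zent G$ is an involution, let $\alpha_{H,z}$ be the automorphism of $G$ that fixes $H$ pointwise and maps each $x\notin H$ to $xz$. Distinct pairs $(H,z)$ give distinct automorphisms. The following refines, for oriented sets, the orbit count in~\cite[Lemma~3.1]{MS21}.

\begin{prop}\label{prop:overgroup}
Let $G<X\le\Sym(G)$, and let $S$ be a uniformly random oriented subset of $G$. The probability that $X\le\Aut(\Cay(G,S))$ is exactly $3^{-n/32}$ if $X_1=\langle\alpha_{H,z}\rangle$ for a critical pair $(H,z)$, and is at most $3^{-n/24}$ otherwise.
\end{prop}

\begin{proof}
The event occurs if and only if $S$ is a union of $X_1$-orbits.

Suppose first that $X_1=\langle\alpha_{H,z}\rangle$ with $(H,z)$ a critical pair. Then $J\setminus H$ splits into $n/32$ sets $\{x,xz,x^{-1},x^{-1}z\}$ of size four. On each of them, exactly three of the nine choices for $S$ are invariant. So the probability is $3^{-n/32}$.

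In general, let $H$ be the set of fixed points of $X_1$, a proper subgroup by Lemma~\ref{l:NW}. Right multiplication by $x^{-1}$ maps $(1,x)$ to $(x^{-1},1)$, so the inverse of an $X_1$-orbit is an $X_1$-orbit. An oriented set can contain only orbits $\Delta$ with $\Delta\ne\Delta^{-1}$, and these lie in $J$. If there are $2d$ such orbits, then there are $3^d$ invariant oriented sets. If every orbit outside $H$ has size at least $\ell$, then $2d\le|J\cap H|+|J\setminus H|/\ell$, so the probability is at most
\begin{equation}\label{eq:deficit}
3^{-(1-1/\ell)|J\setminus H|/2}.
\end{equation}
When $H$ is not critical, take $\ell=2$ and apply Lemma~\ref{l:outside}(c).

Let $H$ be critical. By Lemma~\ref{l:NW}, an element of $X_1$ that fixes a point $x\notin H$ fixes $Hx=G\setminus H$ pointwise, and so is the identity. Thus all orbits outside $H$ have size $|X_1|$. If $|X_1|\ge3$, then~\eqref{eq:deficit} with $\ell=3$ gives $3^{-n/24}$.

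Finally let $|X_1|=2$. Then $G$ is normal in $X$, so $X_1$ is generated by an automorphism $\alpha$ of $G$. As $\alpha$ fixes $H$ pointwise, $z:=x^{-1}x^\alpha$ is the same non-identity element of $H$ for all $x\notin H$. From $\alpha^2=1$ we get $z^2=1$. For $h\in H$ and $x\notin H$ we have $xhz=(xh)^\alpha=xzh$ and $x^2=(x^2)^\alpha=(xz)^2$. Hence $z$ is central and $\alpha=\alpha_{H,z}$. If $(H,z)$ is not a critical pair, then Lemma~\ref{l:outside}(a) gives $x^2=z$, and so $x^\alpha=x^{-1}$, for all $x\in J\setminus H$. An invariant oriented set must then lie in $H$, which happens with probability $3^{-n/16}$.
\end{proof}

\section{Counting the possible automorphisms}\label{s:counting}

To apply Proposition~\ref{prop:overgroup}, we must limit the number of overgroups $X$ that have to be considered. In~\cite{MS21,XZ}, and in the recent work of Su and Xia~\cite{SX} on vertex-transitive digraphs, the analogous step rests on the structure theory of permutation groups and on the Classification. We show instead that an automorphism can be reconstructed from a small random sample of its values and of the connection set. The use of a random set of vertices to distinguish all pairs goes back to Babai~\cite{babai81}. By sampling the connection set as well, we obtain a single bound covering all the digraphs at once.

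In this section $G$ is any finite group of order $n$, and $\theta:=n^{-1/5}$. From here on all implied constants are absolute. A subset $S$ of $G$ is \term{separated} if $|S\setminus Sg|\ge\theta n$ for every $g\ne1$. Equivalently, $|Sx\setminus Sy|\ge\theta n$ whenever $x\ne y$.

\begin{lemma}\label{l:sample}
Let $\Phi$ be the union of the groups $\Aut(\Cay(G,S))$ over all separated subsets $S$ of $G$. If $n$ is sufficiently large, then $|\Phi|\le(n+1)^{8\theta n}$.
\end{lemma}

\begin{proof}
Let $S$ be separated and let $\varphi\in\Aut(\Cay(G,S))$. Choose random subsets $B\subseteq G$, $P\subseteq S$ and $Q\subseteq G\setminus S$ by including each eligible element with probability $\theta$, all choices being independent. Say that $b\in G$ \term{excludes} the pair $(x,y)\in G\times G$ if
\[
b\in B,\qquad bx^{-1}\in P,\qquad b^\varphi y^{-1}\in Q.
\]
In that case $(x,b)$ is an arc and $(y,b^\varphi)$ is not. So no pair $(x,x^\varphi)$ is excluded.

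Suppose that $y\ne x^\varphi$. There are at least $\theta n$ elements $b$ with $b^\varphi\in Sx^\varphi\setminus Sy$. Each of them satisfies $bx^{-1}\in S$ and $b^\varphi y^{-1}\notin S$, and so excludes $(x,y)$ with probability $\theta^3$. These events are independent, because the maps $b\mapsto bx^{-1}$ and $b\mapsto b^\varphi y^{-1}$ are injective. The probability that some pair $(x,y)$ with $y\ne x^\varphi$ is not excluded is therefore at most
\[
n^2(1-\theta^3)^{\theta n}\le n^2\exp(-n^{1/5}),
\]
which is less than $1/2$ for large $n$. The expected value of $|B|+|P|+|Q|$ is $2\theta n$, so this sum exceeds $4\theta n$ with probability at most $1/2$.

Hence there are $B,P,Q$ with $|B|+|P|+|Q|\le4\theta n$ for which the non-excluded pairs are exactly the pairs $(x,x^\varphi)$. The excluded pairs depend only on $\{(b,b^\varphi)\mid b\in B\}$, $P$ and $Q$, and not otherwise on $S$ or $\varphi$. So these three sets determine $\varphi$. Together they form a selection of at most $4\theta n$ items out of $n^2+2n$, and there are at most $(n^2+2n+1)^{4\theta n}$ such selections.
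\end{proof}

\begin{lemma}\label{l:separated}
The probability that a uniformly random oriented subset of $G$ is not separated is at most $3^{-|J|/6+O(n^{4/5}\log n)}$.
\end{lemma}

\begin{proof}
Let $S$ be oriented, with $|S\setminus Sg|<\theta n$ for some $g\ne1$. Put
\begin{equation}\label{eq:E}
E:=\{x\in G\mid \text{exactly one of }x,\ xg\text{ lies in }S\}.
\end{equation}
Then $|E|=2|S\setminus Sg|<2\theta n$, so there are at most $n(2n+1)^{2\theta n}$ possibilities for $(g,E,E\cap S)$. It suffices to show that each of them arises from at most $3^{|J|/2-|J|/6}$ oriented sets.

Consider the $|J|/2$ pairs $\pi=\{x,x^{-1}\}\subseteq J$. Given a linear order on these pairs, call $\pi$ \term{late} if it comes after every other pair that meets $\pi g$. There are at most two such other pairs, so $\pi$ is late in a random order with probability at least $1/3$. Fix an order, depending only on $g$, with at least $|J|/6$ late pairs.

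Let $\pi$ be late and let $x\in\pi$. If $x\in E$, then $E\cap S$ tells us whether $x\in S$. Otherwise $x\in S$ if and only if $xg\in S$. If $xg\notin J$ or $xg=x^{-1}$, this forces $x\notin S$, because $S$ is oriented. In the remaining case $xg$ lies in an earlier pair. Thus $S\cap\pi$ is determined by $(g,E,E\cap S)$ and the choices on earlier pairs. Each pair that is not late allows at most three choices, and the bound follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:all} and~\ref{thm:most}}\label{s:conclusion}

\begin{proof}[Proof of Theorem~$\ref{thm:all}$]
For finite groups this is Theorem~\ref{thm:MS}. For infinite groups that are not generalised dihedral it is Proposition~\ref{prop:infinite}. Let $G$ be infinite and generalised dihedral over $A$, and let $S$ be oriented. Then $S\subseteq A$, so no arc joins $A$ to $G\setminus A$ in either direction. For $1\ne a\in A$, multiplying the elements of $A$ on the right by $a$ and fixing all other vertices gives a non-identity automorphism with a fixed point. Hence $\Cay(G,S)$ is not an ORR.
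\end{proof}

For the enumeration we prove a more precise statement.

\begin{prop}\label{prop:formula}
If $G$ is a finite group of order $n>1$ that is not generalised dihedral, then
\[
\bigl|\,p(G)-\nu(G)\,3^{-n/32}\bigr|\le3^{-n/24+O(n^{4/5}\log n)}.
\]
\end{prop}

\begin{proof}
We may assume that $n$ is large. Let $S$ be a uniformly random oriented subset of $G$, and let $p_0$ be the probability that $S$ is invariant under $\alpha_{H,z}$ for some critical pair $(H,z)$. Clearly $p_0\le p(G)$.

By Proposition~\ref{prop:overgroup}, each of these $\nu(G)$ automorphisms preserves $S$ with probability $3^{-n/32}$. If $\alpha$ and $\alpha'$ are two of them, then $\langle G,\alpha,\alpha'\rangle$ has a point stabiliser of order greater than $2$, so both preserve $S$ with probability at most $3^{-n/24}$. Since $\nu(G)\le n$, the Bonferroni inequalities give
\[
\nu(G)3^{-n/32}-n^23^{-n/24}\le p_0\le\nu(G)3^{-n/32}.
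\]

Suppose that $S$ is separated, that it is invariant under none of these automorphisms, and that $\Cay(G,S)$ is not an ORR. Then there is $\varphi\in\Phi\setminus G$ with $X:=\langle G,\varphi\rangle\le\Aut(\Cay(G,S))$, and $X$ falls under the second alternative of Proposition~\ref{prop:overgroup}. This has probability at most $|\Phi|\,3^{-n/24}$. By Lemmas~\ref{l:sample},~\ref{l:separated} and~\ref{l:outside}(b),
\[
0\le p(G)-p_0\le(n+1)^{8n^{4/5}}3^{-n/24}+3^{-n/16+O(n^{4/5}\log n)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:most}$]
By Proposition~\ref{prop:formula}, $p(G)=(\nu(G)+o(1))\,3^{-n/32}$ as $n\to\infty$, uniformly in $G$. Both assertions now follow from Lemma~\ref{l:nu}.
\end{proof}

The phrase ``almost all'' may also be understood up to isomorphism of digraphs, and the conclusion persists.

\begin{corollary}\label{cor:unlabelled}
Let $G$ be a finite group of order $n>1$ that is not generalised dihedral. Among the isomorphism classes of oriented Cayley digraphs on $G$, the proportion that are not $\mathrm{ORR}$s is at most $3^{-n/32+O((\log n)^2)}$.
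\end{corollary}

\begin{proof}
An isomorphism between two ORRs of $G$ may be chosen to fix $1$. It normalises $G$, and so is an automorphism of $G$. Each isomorphism class of ORRs thus arises from at most $|\Aut(G)|\le n^{\log_2n}$ connection sets. For large $n$ the proportion is therefore at most $n^{\log_2n}p(G)/(1-p(G))$, and Theorem~\ref{thm:most} applies.
\end{proof}

We close by applying Lemma~\ref{l:sample} to unrestricted connection sets. That the proportion below tends to $0$ is the main theorem of~\cite{MS21}, and the exponent $n/4$ also appears in the related estimate of~\cite{SX}. The point here is that the proof is elementary.

\begin{corollary}\label{cor:DRR}
For a group $G$ of finite order $n>1$, the proportion of subsets $S$ of $G$ for which $\Cay(G,S)$ is not a $\mathrm{DRR}$ is at most $2^{-n/4+O(n^{4/5}\log n)}$.
\end{corollary}

\begin{proof}
A subset that is not separated is determined by an element $g\ne1$, the set $E$ in Eq.~\eqref{eq:E}, and its intersection with a fixed transversal of the cosets $x\langle g\rangle$. So there are at most $2^{n/2+O(n^{4/5}\log n)}$ such subsets.

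For $\varphi\in\Phi\setminus G$, the stabiliser of $1$ in $\langle G,\varphi\rangle$ fixes at most $n/2$ points by Lemma~\ref{l:NW}, and so has at most $3n/4$ orbits. Hence at most $|\Phi|\,2^{3n/4}$ separated subsets fail to give a DRR, and Lemma~\ref{l:sample} completes the proof.
\end{proof}

\end{document}
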